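\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\C{\mathbf{C}}
\def\R{\mathbf{R}}
\def\Q{\mathbf{Q}}
\def\G{\mathsf{G}}
\def\e{\mathsf{e}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Periodic light-like billiard trajectories within ellipsoids]
{Periodic light-like billiard trajectories within ellipsoids: uniform finiteness and its exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the solutions of the Cayley-type periodicity conditions for light-like billiard trajectories within an ellipsoid in a pseudo-Euclidean space of dimension $d$. Over all periods together, an ellipsoid has at most $C(d)$ non-degenerate sets of caustics of such trajectories, unless its axes satisfy a polynomial identity of an explicit form. In that case it has infinitely many. We find all signatures in which the exceptions occur. The Minkowski space has none, and there the periodic light-like trajectories within an ellipsoid have a number of different periods bounded in terms of $d$ alone.
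\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The billiard within an ellipsoid in the pseudo-Euclidean space $\mathbf{E}^{k,l}$, $k+l=d$, is integrable \cite{KT}. Dragovi\'c and Radnovi\'c gave Cayley-type conditions for its trajectories to be periodic \cite[Theorem 5.3 and Remark 5.6]{DR12}. These were later refined and written as polynomial Pell equations in dimensions two, three and four \cite{ADR,DR20,DR23}, following the Euclidean theory of \cite{DR19}. Such conditions test one set of caustics for one period. They do not say how many sets of caustics pass the test.

This question is most delicate for light-like trajectories. These have $d-2$ free caustics, but $d-1$ frequencies must be rational for them to close. So for each period the conditions are overdetermined, and there are infinitely many periods to consider. In the plane there is no free caustic, and the answer is \cite[Theorem 3.3]{DR12}. For $d\ge3$, to our knowledge, it has not been decided whether one ellipsoid can carry infinitely many periodic light-like families.

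We settle this in every dimension and signature. \emph{An ellipsoid has either at most $C(d)$ or infinitely many non-degenerate sets of caustics of periodic light-like trajectories. The second case is characterized by an explicit polynomial identity. It never occurs if $\min(k,l)=1$, or if one of $k,l$ is $3$ and the other is $2$, $4$, $5$, $7$ or $10$. It does occur in every other signature.}

The problem is one of unlikely intersections. That theory was applied to Pell's equation by Masser and Zannier \cite{MZ}, and to the billiard in a Euclidean ellipse by Corvaja and Zannier \cite{CZ}. Our Pell equation has a double root. One-parameter families of this kind in genus one, which is the setting of a single ellipsoid with algebraic axes for $d=3$, were treated in \cite{BMPZ}. In higher dimension there is the relative Manin--Mumford theorem of Gao and Habegger \cite{GH}, which we use, and a semi-abelian version in a preprint of Nguyen-Dang \cite{ND}, on which our proofs do not depend. These theorems confine the solutions to special subvarieties, but do not say which subvarieties of a given family are special. The main new step here is to find them: they all come from composition with a fixed polynomial.

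In Section \ref{sec:pell} we derive the periodicity condition in the form that we need, degenerate caustics included. In Section \ref{sec:comp} we classify the special families, in Theorem \ref{th:structure}. Section \ref{sec:uniform} contains the arithmetic part, which gives a uniform bound for Pell's equation in Theorem \ref{th:uniform}. In Section \ref{sec:periodic} we return to billiards. We find the exceptional signatures in Proposition \ref{prop:signatures} and prove the main result, Theorem \ref{th:main}. Theorem \ref{th:minkowski} then bounds the number of periods in the Minkowski space, with no assumption on the caustics.

\section{Light-like trajectories and Pell's equation}\label{sec:pell}

In Section \ref{sec:caustics} we recall how the caustics of a light-like line are arranged. In Section \ref{sec:lax} we obtain the periodicity condition and show that each non-degenerate arrangement of this kind is realized by a trajectory.

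\subsection{Caustic polynomials}\label{sec:caustics}
Let $k,l\ge1$ and $\langle x,y\rangle=\sum\varepsilon_ix_iy_i$, where $\varepsilon_i=1$ for $i\le k$ and $\varepsilon_i=-1$ for $i>k$. The billiard takes place within the ellipsoid $\mathcal{E}=\mathcal{Q}_0$ of the confocal family
$$
\mathcal{Q}_\lambda:\ \sum_{i=1}^d\frac{x_i^2}{a_i-\varepsilon_i\lambda}=1,\qquad a_i>0.
$$
As in \cite{DR12}, \emph{the numbers $e_i=\varepsilon_i/a_i$ are assumed distinct} throughout. Put $\e=\mathrm{diag}(e_i)$ and $E(s)=\prod(s-e_i)$. Then $\mathcal{E}$ is given by $\langle\e x,x\rangle=1$, and its normal is $\e x$. The reflection law is undefined at the \emph{tropic} points, where $\langle\e x,\e x\rangle=0$. By a trajectory we mean one which is infinite in both directions and avoids these points.

We use the following facts from \cite[Theorem 2.3]{DR12}. All $d-1$ caustics of a line meeting the interior of $\mathcal{E}$ are real. For a light-like line they are $\mathcal{Q}_\infty,\mathcal{Q}_{\alpha_1},\dots,\mathcal{Q}_{\alpha_{d-2}}$, and we call
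$$
\Gamma(s)=\prod_{j=1}^{d-2}(s-1/\alpha_j)
$$
its \emph{caustic polynomial}. The roots $z_1\le\dots\le z_{2d-2}$ of $E\Gamma$ interlace as follows.
\begin{itemize}
\item[(I)] One of the intervals $[z_{2j-1},z_{2j}]$, the \emph{central} one, contains $0$ in its interior and joins two roots of $E$. Each of the others joins a root of $E$ to a root of $\Gamma$.
\end{itemize}
So $\Gamma$ has $k-1$ positive and $l-1$ negative roots, and a root different from all $e_i$ is at most double. We call $\Gamma$ \emph{non-degenerate} if $E\Gamma$ is squarefree, that is, if the caustics are distinct and none is a coordinate hyperplane.

\subsection{The Lax matrix}\label{sec:lax}
We use a $2\times2$ Lax representation; compare \cite{MV,JJ}. For a point $x$ and a velocity $v$, put $\mathbf{w}_i=(x_i,v_i)^T$, $\mathbf{w}_0=(1,0)^T$, and
$$
\G(s)=\sum_{i=1}^d\frac{\mathbf{w}_i\mathbf{w}_i^T}{a_i(s-e_i)}-\frac{\mathbf{w}_0\mathbf{w}_0^T}{s},
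\qquad
L=\G\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
$$
The line $x+\R v$ touches $\mathcal{Q}_{1/s}$ exactly when $\det\G(s)=0$, and $\G_{22}(0)=-\langle v,v\rangle$. Scale the velocity so that $\langle\e x,v\rangle=-1$ when the particle leaves $\mathcal{E}$. For a light-like line, comparing poles and the behaviour at infinity gives
$$
-\det\G=\Gamma/E,\qquad L^2=(\Gamma/E)\,\mathrm{Id}.
$$
One step of the billiard is $x'=x+\mu v$, $v'=v-\mu'\e x'$, where $\mu>0$ and $\mu'=2/\langle\e x',\e x'\rangle$. Substituting, we find
\begin{equation}\label{eq:step}
\G(x',v')=S\,\G(x,v)\,S^T,\qquad
S=\begin{pmatrix}1&0\\-\mu's&1\end{pmatrix}\begin{pmatrix}1&\mu\\0&1\end{pmatrix}.
\end{equation}
Thus $L$ is replaced by $SLS^{-1}$.

A polynomial $D$ is \emph{Pellian} if $A^2-DB^2=1$ for some $A,B\in\C[s]$ with $B\ne0$. For non-degenerate $\Gamma$, the next statement is the polynomial form of the known Cayley-type conditions.

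\begin{proposition}\label{prop:pell}
Consider a light-like trajectory with caustic polynomial $\Gamma$, not contained in a coordinate hyperplane. Let $Z=\prod(s-\zeta)$, over the double roots $\zeta\notin\{e_1,\dots,e_d\}$ of $\Gamma$. The trajectory is periodic if and only if $D=s^2E\Gamma/Z^2$ is Pellian. Its period is then $n$ or $2n$, where $n$ is the least possible degree of $A$.
\end{proposition}

\begin{proof}
First, $\G(\zeta)=0$ at each root $\zeta$ of $Z$. Otherwise the kernel of $\G(\zeta)$ is spanned by one real vector $(c_1,c_2)$. The vector $y=c_1x+c_2v$ is non-zero, because $\sum y_i^2/(a_i(\zeta-e_i))=c_1^2/\zeta$. The differential of $\det\G(\zeta)$ with respect to $(x,v)$ is a non-zero multiple of $\sum y_i\,dy_i/(a_i(\zeta-e_i))$. So a small perturbation of the line splits $\zeta$ into non-real roots, which is impossible. Since $\G_{22}'<0$, the zero of $\G$ at $\zeta$ is simple. Hence $\tilde L=(sE/Z)L$ is a polynomial matrix without zeros, and $\tilde L^2=D\,\mathrm{Id}$.

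Let $\G_j$, $L_j$ be the matrices just after the $j$-th reflection, and let $M_n=S_{n-1}\cdots S_0$. At $s=\infty$ the matrix $sL_j$ is lower triangular with diagonal $(-1,1)$. So $L_j$ is diagonalized by a matrix $\Phi_j$, holomorphic and invertible at $\infty$, whose second column at $\infty$ is $(0,1)^T$. The matrix $\Phi_{j+1}^{-1}S_j\Phi_j$ is diagonal. By \eqref{eq:step} its second entry has a simple pole at $\infty$, so the first has a simple zero.

If $\G_n=\G_0$, then $M_n$ commutes with $L_0$. Therefore $M_n=A+B\tilde L_0$ with polynomials $A,B$ and $\deg A=n$, and $\det M_n=1$ is Pell's equation.

Conversely, take a solution with $\deg A=n$. For one of the two signs, the polynomial matrix $P=M_n(A\pm B\tilde L_0)$ is such that $\Phi_n^{-1}P\Phi_0$ is diagonal and bounded at $\infty$. So $P$ is constant, it preserves the line of $(0,1)^T$, and $\G_n=P\G_0P^T$. The residue at $0$ gives $P\mathbf{w}_0=\pm\mathbf{w}_0$. As $\det P=1$, we get $P=\pm\mathrm{Id}$ and $\G_n=\G_0$.

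Finally, $\G_n=\G_0$ means that the two states differ by reflections in coordinate hyperplanes.
\end{proof}

\begin{lemma}\label{lem:exist}
Let $\Gamma$ be monic of degree $d-2$. If $E\Gamma$ has distinct real roots satisfying {\rm(I)}, then $\Gamma$ is the caustic polynomial of a light-like trajectory.
\end{lemma}

\begin{proof}
Choose a monic $W$ of degree $d-2$ with a root in each interval $(z_{2j},z_{2j+1})$. Choose a real $P$ of degree at most $d-2$ with $P^2\equiv E\Gamma$ modulo $W$. These data depend on $d-1$ parameters. For $c>0$ put
$$
\G_{22}=\frac{csW}{E},\qquad \G_{12}=\frac PE,\qquad \G_{11}=\frac{P^2-E\Gamma}{csWE}.
$$
By (I), the roots of $sW$ and $E$ interlace. So $\G_{22}$ has positive residues, and $W(0)/E(0)<0$. Since $E(0)\Gamma(0)<0$, a unique $c$ makes $\Res_0\G_{11}=-1$. The residues of $\G$ at the $e_i$ have rank one, so $\G$ comes from a real pair $(x,v)$, with $v$ light-like. The expansion at infinity gives $\langle\e x,x\rangle<1$ and $\langle\e x,v\rangle=0$, so $x$ is the midpoint of a chord. We obtain a $(d-1)$-dimensional family of chords with caustic polynomial $\Gamma$.

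Now let such a chord end at a given tropic point $x$. There $Y=sE\G_{11}$ has degree $d-2$, because $\langle\e^3x,x\rangle>0$. The polynomial $(E\G_{12})^2-E\Gamma=YE\G_{22}/s$ is divisible by $Y$ and has degree at most $2d-4$. As $E\Gamma$ is squarefree, this leaves finitely many choices for $\G_{12}$, and hence for $v$. So the chords ending at tropic points form a semi-algebraic set of dimension at most $d-2$. Its countably many images and preimages under the billiard map cannot cover our family.
\end{proof}

\section{Families of Pellian polynomials}\label{sec:comp}

Section \ref{sec:omega} collects classical facts on Pell's equation, and Section \ref{sec:composite} states the structure theorem. The rest of the section proves it. We split the family into curves in Section \ref{sec:split}, derive a differential identity in Section \ref{sec:identity}, and find a conserved quantity in Section \ref{sec:conserved}.

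\subsection{The normalized differential}\label{sec:omega}
For the following facts, which go back to Abel, see \cite{Bo}. Let $R$ be monic and squarefree of degree $2g+2$. Let $C$ be the curve $y^2=R(s)$, and $p$ the class of $\infty_+-\infty_-$ in its Jacobian. There is a unique differential
$$
\omega=q(s)\,ds/y,\qquad q\text{ monic of degree }g,
$$
with purely imaginary periods. By the reciprocity law, the periods of $\omega/2\pi i$ are the \emph{Betti coordinates} of $p$, that is, its real coordinates in a basis of the period lattice.

The polynomial $R$ is Pellian if and only if $p$ is torsion, that is, if and only if the periods of $\omega$ lie in $2\pi i\Q$. Then $d\log(A+By)=\pm(\deg A)\,\omega$. If $R(0)\neq0$, then $B(0)=0$ means that $A+By$ takes equal values at the points $0_\pm$ over $s=0$. So $s^2R$ is Pellian if and only if, in addition, $\int_{0_-}^{0_+}\omega\in2\pi i\Q$.

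The function $\mathcal{G}(s)=|\mathrm{Re}\int^s\omega|$, with the integral taken from a branch point, is subharmonic on $\C$. If the roots of $R$ are real, the set $\{R\le0\}$ consists of $g+1$ \emph{bands} separated by $g$ \emph{gaps}. The integrals of $\omega$ over the gaps vanish, so $q$ has one root inside each gap. Moreover $\mathcal{G}$ is then the Green function of the bands, and it vanishes exactly on them.

\begin{lemma}\label{lem:periods}
Let $R=U\Gamma$ have distinct real roots, with $U=\prod_{i=1}^{g+2}(s-u_i)$. With $U$ fixed, the Betti coordinates of $p$ are local coordinates on the space of complex $\Gamma$, and the Pellian $U\Gamma$ are dense among the nearby real ones. If $R(0)\ne0$ and all roots vary so that the periods of $\omega$ stay constant, then
\begin{equation}\label{eq:leaf}
d\int_{0_-}^{0_+}\omega=\frac{2U(0)}{y(0_+)}\sum_{i=1}^{g+2}\frac{q(u_i)}{U'(u_i)}\frac{du_i}{u_i}.
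\end{equation}
\end{lemma}

\begin{proof}
If the periods are stationary, then $\dot\omega=d(h/y)$, where $\deg h\le g+1$ and $h(z)=-q(z)\dot z$ at each root $z$ of $R$. Interpolating $h$ at the $u_i$ gives \eqref{eq:leaf}. If all $\dot u_i=0$, then $h=0$, so no root moves. For real $\Gamma$ the gap periods vanish, so $g$ band periods are local coordinates.
\end{proof}

\subsection{Composite families}\label{sec:composite}

\begin{definition}\label{def:composite}
Let $F$ and $\Gamma$ be monic, with $F\Gamma$ squarefree. We call $\Gamma$ \emph{composite} relative to $F$ if
\begin{equation}\label{eq:composite}
\Gamma=\Gamma_0\prod_{c=1}^m(T-t_c),\qquad F\,\Gamma_0H^2=\prod_{i=1}^{m+2}(T-u_i)
\end{equation}
for some $m\ge1$, some monic polynomials $T,H,\Gamma_0$ with $T(0)=0$, and $2m+2$ distinct numbers $t_c,u_i$. We call $\Gamma$ \emph{folded} if this is possible with $H(0)=0$.
\end{definition}

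If the roots of $F\Gamma$ are real, so are all these data. Indeed $T-t_c$ has real roots, and each $u_i$ is a value of $T$ at a root of $F\Gamma_0$ or of $T'$.

\begin{lemma}\label{lem:descent}
Assume \eqref{eq:composite}. Put $R=F\Gamma$ and $\hat R(x)=\prod(x-u_i)\prod(x-t_c)$, and let $R(0)\ne0$. If $H(0)=0$, then $s^2R$ is Pellian if and only if $\hat R$ is. If $H(0)\ne0$, then $s^2R$ is Pellian if and only if $x^2\hat R$ is.
\end{lemma}

\begin{proof}
The map $(s,y)\mapsto(T,Hy)$ sends $C$ onto the curve of $\hat R$. It pulls $\hat\omega$ back to $(\deg T)\,\omega$, by uniqueness, and it is surjective on rational homology. A path from $0_-$ to $0_+$ goes to a closed path if $H(0)=0$, and to a path joining the two points over $x=0$ otherwise.
\end{proof}

\begin{theorem}\label{th:structure}
Let $F\in\C[s]$ be monic and $r\le\deg F-2$. Let $V\subset\C^r$ be a smooth irreducible locally closed variety of dimension $m\ge1$, and put $\Gamma=\prod_{j=1}^r(s-\gamma_j)$ for $\gamma\in V$. Assume that:
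\begin{itemize}
\item $R=F\Gamma$ is squarefree of even degree on $V$, and all its roots are real at some point of $V$;
\item the Jacobians of $y^2=R$ contain an abelian subscheme over $V$, of relative dimension at most $m$, modulo which the Betti coordinates of $p$ are locally constant.
\end{itemize}
Then \eqref{eq:composite} holds on $V$, with this $m$, and with $T,H,\Gamma_0,u_i$ independent of $\gamma$.
\end{theorem}

In the proof we move the constant roots of $\Gamma$ into $F$. So no $\gamma_j$ is constant, and $r\le g$ still holds. We shrink $V$ when convenient. Derivatives along $V$ are taken at fixed $s$.

\subsection{Splitting into curves}\label{sec:split}
Let $\mathcal{H}$ be the space of holomorphic differentials on $C$. The abelian subscheme gives an algebraic subbundle $\mathcal{A}\subset\mathcal{H}$ of rank at most $m$, such that $\mathbb{H}=\mathcal{A}\oplus\overline{\mathcal{A}}$ is flat in $H^1(C,\C)$. By hypothesis, the derivatives of the class of $\omega$ lie in $\mathbb{H}$. Let $\mathcal{A}^\perp\subset\mathcal{H}$ be the $L^2$-orthogonal complement of $\mathcal{A}$. Its cup product with $\mathbb{H}$ is zero.

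Let $\xi=P\,ds/y$, $\deg P\le g$, be a family with constant residues, and let $v$ be a tangent vector of type $(1,0)$. The polar part of $\partial_v\xi$ is that of $\frac12\sum v_j\xi/(s-\gamma_j)$. So its cup product with $\tilde\xi=\tilde P\,ds/y\in\mathcal{H}$ is, up to a universal non-zero factor,
\begin{equation}\label{eq:cup}
(\partial_v\xi,\tilde\xi)=\sum_jv_j\frac{P(\gamma_j)\tilde P(\gamma_j)}{R'(\gamma_j)}.
\end{equation}

\begin{lemma}\label{lem:split}
The indices $j$ split into $m$ blocks $c$ such that:
\begin{itemize}
\item[(a)] $V$ is open in a product of curves $V_c$, one for each block.
\item[(b)] $\omega+\mathcal{A}$ contains a unique differential $\Theta=K\Gamma\,ds/y$ with $K$ a polynomial. The polynomial $K$ is monic and depends holomorphically on $\gamma$.
\item[(c)] The derivatives $\eta_c=\partial_c\Theta$ along the $V_c$ form a basis of $\mathcal{A}$, and $\eta_c$ vanishes at $\gamma_j$ exactly when $j\notin c$.
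\item[(d)] There are non-zero rational functions $\theta_j$ on $V$, with $\sum_{j\in c}\theta_j=1$, such that each $\xi\in\mathcal{H}$ vanishing at all $\gamma_j$, $j\notin c$, satisfies
$$
\xi-\eta_c\sum_{j\in c}\theta_j\,\frac{\xi}{\eta_c}(\gamma_j)\in\mathcal{A}^\perp.
$$
\end{itemize}
Within a block, the $\theta_j$ are proportional to the terms of the sum \eqref{eq:cup} for $(\partial_c\eta_c,\eta_c)$. In particular, that sum is not zero.
\end{lemma}

\begin{proof}
The real-analytic functions $q(\gamma_j)$ are non-zero at the real point of $V$, and hence on a dense open set. There, let $\ev\xi\in\C^r$ be the vector of values of $\xi/\omega$ at the $\gamma_j$. Since $r\le g$, the map $\ev$ sends $\mathcal{H}$ onto $\C^r$. Let $\mathcal{Z}$ be the annihilator of $\ev\mathcal{A}^\perp$ for the form $\sum x_j\tilde x_jq(\gamma_j)^2/R'(\gamma_j)$. Then
$$
\dim\mathcal{Z}\le\dim\ev\mathcal{A}\le m.
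$$
By \eqref{eq:cup}, the coordinatewise product $v\cdot\ev\xi$ lies in $\mathcal{Z}$ for $v\in TV$ and $\xi\in\mathcal{A}\oplus\C\omega$. Taking $\xi=\omega$ gives $TV=\mathcal{Z}$. Hence $\ev$ is injective on $\mathcal{A}$, $\dim\mathcal{A}=m$, and $\C^r=\ev\mathcal{A}\oplus\ev\mathcal{A}^\perp$.

The vectors $x$ with $x\mathcal{Z}\subset\mathcal{Z}$ form a unital subalgebra of $\C^r$. It consists of the vectors constant on the blocks of some partition, and $\mathcal{Z}$ is the direct sum of its projections to the blocks. None of these is zero, since $d\gamma_j\ne0$. So there are at most $m$ blocks. The algebra contains $\ev\mathcal{A}$. Hence it equals $\ev\mathcal{A}$, there are $m$ blocks, and each projection is a line. Two indices lie in one block exactly when $d\gamma_i\wedge d\gamma_j=0$. This gives (a).

As $\ev\omega=(1,\dots,1)\in\ev\mathcal{A}$, there is a unique $\Theta\in\omega+\mathcal{A}$ vanishing at all $\gamma_j$. All first derivatives of $\Theta$ are holomorphic differentials with classes in $\mathbb{H}$, so they lie in $\mathcal{A}$. The antiholomorphic ones vanish at all $\gamma_j$ and are therefore zero. This gives (b). The derivative $\eta_c$ is non-zero and vanishes outside the block $c$. So $\ev\eta_c$ is a non-zero multiple of the indicator vector of $c$, which gives (c).

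A differential lies in $\mathcal{A}^\perp$ exactly when its evaluation annihilates $\mathcal{Z}$. So (d) holds with $\theta_j$ proportional to $\partial_c\gamma_j\,q(\gamma_j)^2/R'(\gamma_j)$. The sum of these numbers over $c$ is non-zero because $\eta_c\notin\mathcal{A}^\perp$. In this expression $q$ may be replaced by the numerator of any non-zero element of $\mathcal{A}$ vanishing outside $c$, so $\theta_j$ is rational. By continuity, all statements hold on a Zariski open set.
\end{proof}

\subsection{A differential identity}\label{sec:identity}
Fix a block $c$, and let a dot denote the derivative in a local parameter of $V_c$. From now on $j$ runs over $c$. Put
$$
Q=\frac{K^2\Gamma}{F},\qquad \Gamma_c=\prod_j(s-\gamma_j),\qquad \Sigma=\sum_j\frac{\theta_j}{s-\gamma_j},
$$
so that $\Theta=\sqrt Q\,ds$. The terms of $(\ddot\Theta,\dot\Theta)$ in \eqref{eq:cup} are $\frac14\dot\gamma_j^3Q'(\gamma_j)$. Hence
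\begin{equation}\label{eq:theta}
\theta_j=\vartheta_j/\vartheta,\qquad\text{where}\quad\vartheta_j=-\dot\gamma_j^3Q'(\gamma_j),\quad\vartheta=\sum_j\vartheta_j.
\end{equation}

By Lemma \ref{lem:split} and \eqref{eq:cup}, the classes of $\partial_b\Theta$ and $\partial_b^2\Theta$, for all blocks $b$, form a basis of $\mathbb{H}$. So there is a relation
\begin{equation}\label{eq:PF}
\partial_c^3\Theta+\sum_b(\alpha_b\,\partial_b^2\Theta+\beta_b\,\partial_b\Theta)=df,
\end{equation}
where $f$ is a meromorphic function on $C$, odd in $y$. This is the construction of Manin \cite{Ma}. Here $f$ can be computed.

\begin{lemma}\label{lem:identity}
We have $\alpha_c=-\dot\vartheta/\vartheta$ and $f=-\vartheta\Sigma/(4\sqrt Q)$. The polynomial $K$ divides $\Gamma_c\Sigma$. If $Q\Sigma$ is constant along $V_c$, so are the $\theta_j$.
\end{lemma}

\begin{proof}
The function $f$ has poles of order at most three in the block $c$, at most one in the other blocks, and no others. So $f=hy/(\Gamma\Gamma_c)$ with $h$ a polynomial.

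Near $\gamma_j$, put $z=\int_{\gamma_j}^s\dot\Theta$. Then $Z=z^2$ is a local coordinate on the $s$-line, and $\dot Z=\vartheta_j+\sigma Z+O(Z^2)$ for some $\sigma$. Hence $\ddot Z=\dot\vartheta_j+\sigma\vartheta_j+O(Z)$, and
$$
f=\ddot z+\alpha_c\dot z+O(z)=-\frac{\vartheta_j^2}{4z^3}+\frac{\dot\vartheta_j+\alpha_c\vartheta_j}{2z}+O(z).
$$
The differential $f\dot\Theta$ is rational in $s$, with poles only in the block $c$. Its residues are $(\dot\vartheta_j+\alpha_c\vartheta_j)/4$. They sum to zero, which gives $\alpha_c$, and so they equal $\vartheta\dot\theta_j/4$.

Next, $\Theta/\dot\Theta=2Q/\dot Q=2Z/\vartheta_j+O(Z^2)$. So $f\Theta=hK\,ds/\Gamma_c$ has residue $-\vartheta_j/4$ at $\gamma_j$. Its pole at infinity is at most simple, so $f\Theta=-\vartheta\Sigma\,ds/4$. This proves the formula for $f$ and the divisibility.

Comparing the two differentials gives $\Res_{\gamma_j}(\Sigma\dot Q/Q)=-2\dot\theta_j$. Therefore $\partial_c(Q\Sigma)/Q=\dot\Sigma+\Sigma\dot Q/Q$ has residue $-\dot\theta_j$ at $\gamma_j$.
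\end{proof}

\subsection{A conserved quantity}\label{sec:conserved}
We show that $Q\Sigma$ is constant along $V_c$ by proving that it has no poles. Fix general values in the other blocks. By Lemma \ref{lem:identity}, the roots of $K$ are algebraic functions. Replace $V_c$ by a complete smooth curve $B$ on which they and the $\gamma_j$ are rational. At a point of $B$ take a local parameter $t$, and put $\delta=t\,d/dt$ and $\eta=\delta\Theta$.

Let $\phi(s)$ be a rational function such that $\phi\Theta$ is holomorphic and vanishes in the other blocks. By Lemma \ref{lem:split}(d),
\begin{equation}\label{eq:L2}
\|\eta\|^2\sum_j\theta_j\frac{\phi\Theta}{\eta}(\gamma_j)=\frac12\iint\phi\,\overline{\delta Q}\,\frac{Q}{|Q|}.
\end{equation}
Here the right-hand side is the $L^2$ product of $\phi\Theta$ and $\eta$, and integrals are taken with respect to area in the $s$-plane.

Let $\mathcal{W}$ be the space of functions $P/F$ with $\deg P\le\deg F-3$. Its elements are dominated by multiples of the integrable function $w=(1+|s|)^{\deg F-3}/|F|$. Since $K^2\Gamma$ is monic of degree $\deg F-2$, we have $\delta Q\in\mathcal{W}$. Call a point of $B$ an \emph{end} if $Q$ has a pole there, of order $N>0$ say. At an end, $t^NQ$ tends to a non-zero $Q_\infty\in\mathcal{W}$, and
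\begin{equation}\label{eq:Xi}
\Xi:=|t|^N\,\overline{\delta Q}\,Q/|Q|\longrightarrow-N|Q_\infty|\quad\text{almost everywhere},\qquad\Xi=O(w).
\end{equation}

\begin{lemma}\label{lem:K}
The polynomial $K$ is constant on $V$. At an end, let $n_j\ge0$ be the order of the pole of $\gamma_j$. Then $\theta_j\to n_j/N$ and $\|\eta\|^2\asymp|t|^{-N}$, and $\iint w|\delta Q/Q|$ is bounded.
\end{lemma}

\begin{proof}
A non-constant root $\zeta$ of $K$ has a pole on $B$, necessarily at an end. Take $\phi=\zeta/(\zeta-s)$. Then $\phi\Theta$ vanishes at every $\gamma_j$, so $\iint\phi\,\Xi=0$ by \eqref{eq:L2}. But $\phi\to1$ pointwise, and $t^N\phi\,\delta Q$ lies in $\mathcal{W}$ and converges, so $\phi\,\Xi=O(w)$. Dominated convergence gives $\iint|Q_\infty|=0$, a contradiction. So $K$ is constant along each $V_c$, and $N=\sum n_j$.

Now take $\phi_j=-\delta\gamma_j/(2(s-\gamma_j))$, so that $\sum\phi_j=\delta Q/2Q$. We have $\iint w|\phi_j+n_j/2|\to0$. For $n_j>0$ this follows from $\iint w|s|/|s-\gamma_j|\to0$. For $n_j=0$ it follows from $\delta\gamma_j=O(t)$ and $\iint w/|s-\gamma_j|=O(\log|1/t|)$. By \eqref{eq:L2} and \eqref{eq:Xi},
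$$
|t|^N\|\eta\|^2\theta_j\longrightarrow\frac{n_jN}4\iint|Q_\infty|.
$$
Summing over $j$ gives the remaining claims.
\end{proof}

\begin{lemma}\label{lem:asymptote}
At an end, $Q=h(t)Q_\infty+O(1)$ with a meromorphic scalar $h$.
\end{lemma}

\begin{proof}
\emph{The case $m\ge2$.} Let $b\ne c$ be a block, and put $\chi_b=2\Gamma_b/\partial_b\Gamma_b$, and similarly $\chi_c$. The differential $\partial_b\partial_c\Theta=\Theta/(\chi_b\chi_c)$ lies in $\mathcal{A}$ and vanishes outside $b\cup c$. So it is a combination of $\eta_b$ and $\eta_c$, that is,
\begin{equation}\label{eq:pencil}
\lambda_b\chi_b+\lambda_c\chi_c=1
\end{equation}
with non-zero $\lambda_b,\lambda_c$ independent of $s$. Thus the roots of $\Gamma_c$ form a fibre of the function $\chi_b$, which is fixed and has a pole at infinity. So $\Gamma_c$, and with it $Q$, moves along an affine line. The claim follows.

\emph{The case $m=1$.} Replacing $t$ by a square root, assume that $N$ is even. Let $C_\infty$ be the double cover on which $\sqrt{Q_\infty}\,ds$ is defined. Since $Q_\infty ds^2$ has at most simple poles, this is a non-zero holomorphic differential, so it has two periods independent over $\R$. Remove from $C_\infty$ the points over $\infty$, over the roots of $FK$, and over the limits of the $\gamma_j$, and call the rest $\Omega$. For small $t$, compact subsets of $\Omega$ embed in $C$. The estimates on $\Omega$ below are locally uniform.

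Let $a,b$ be the periods of $\Theta$ over the two cycles, chosen in $\Omega$. They are meromorphic in $t$, with poles of order $N/2$. Let the dot be $d/da$. Then $\dot\Theta$ tends to a multiple $\eta_0$ of $\sqrt{Q_\infty}\,ds$. Its periods are $1$ and $\tau=\dot b$, with $\tau(0)\notin\R$. Periods over the two cycles are flat coordinates on $\mathbb{H}$, so $\vartheta$ is a non-zero constant multiple of $\dot\tau$.

Let $\gamma_1$ have the pole of highest order, and put $\Lambda=|\gamma_1|$. Then $Q'(\gamma_1)=O(\Lambda^{-3})$ and $\dot\gamma_1=O(\Lambda/a)$, while $\theta_1$ has a non-zero limit. By \eqref{eq:theta}, $\vartheta=O(a^{-3})$. Hence $\delta\tau=O(a^{-2})$.

The first period of \eqref{eq:PF} shows that $\beta_c=0$. By Lemma \ref{lem:identity}, that equation becomes
$$
\frac{d}{da}\bigl(\ddot\Theta/\dot\tau\bigr)=\mathrm{const}\cdot d\bigl(\Sigma/\sqrt Q\bigr).
$$
By Lemma \ref{lem:K}, $\Sigma=O(t)$ on $\Omega$. So $\delta(\ddot\Theta/\dot\tau)=O(t)$, and $\ddot\Theta/\dot\tau$ is bounded. Therefore $\dot\Theta=\eta_0+O(a^{-2})$, and
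\begin{equation}\label{eq:expansion}
\Theta=a\eta_0+\xi+O(a^{-1}),
\end{equation}
with $\xi$ independent of $t$. It remains to prove that $\xi\in\C\eta_0$, for then squaring \eqref{eq:expansion} gives the lemma.

Write $\omega=\Theta+(\kappa-a)\dot\Theta$. Its periods $\kappa$ and $b-a\tau+\kappa\tau$ are imaginary, and $b-a\tau$ converges by \eqref{eq:expansion}. So $\kappa$ has a limit $\kappa_0$, and $\omega\to\xi+\kappa_0\eta_0$ on $\Omega$. For $\Lambda\le|s|\le2\Lambda$ we have $Q=O(\Lambda^{-3}|s-\gamma_j|)$ for each $j$. Hence, in this annulus,
$$
\frac{\omega}{ds}=O\Bigl(\sum_j(\Lambda|s-\gamma_j|)^{-1/2}\Bigr).
$$
Integrate radially from $\gamma_1$ to the circle $|s|=2\Lambda$, and then along the circle. We find that $\mathcal{G}$ is bounded on the circle uniformly in $t$, and so also inside it, by subharmonicity. Thus $\mathrm{Re}\int(\xi+\kappa_0\eta_0)$ is a bounded single-valued harmonic function on $\Omega$. It is constant, so $\xi=-\kappa_0\eta_0$.
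\end{proof}

\begin{lemma}\label{lem:conserved}
The function $Q\Sigma$ is constant along $V_c$.
\end{lemma}

\begin{proof}
Fix a general $s_0$, and apply \eqref{eq:L2} to $\phi=\psi/2Q$, where
$$
\psi(s)=\frac{Q(s_0)\,\delta Q(s)-\delta Q(s_0)\,Q(s)}{s_0-s}\in\mathcal{W}.
$$
The left-hand side of \eqref{eq:L2} is $\|\eta\|^2Q(s_0)\Sigma(s_0)$.

At an end, Lemma \ref{lem:asymptote} gives $\psi=O(|t|^{-N}w)$, since the terms quadratic in $h$ cancel. So $Q(s_0)\Sigma(s_0)$ is bounded by Lemma \ref{lem:K}.

At any other point of $B$, we have $|Q|\asymp1$ on a small disc $\Delta$ about $s_0$. Integration over $\Delta$ shows that the norm of $\delta Q$ in $\mathcal{W}$ is $O(\|\eta\|)$. So $\phi\Theta=O(\|\eta\|)$ on $\Delta$. Outside $\Delta$ we have $\phi\Theta=O(|\eta|+\|\eta\|\,|\Theta|/|s-s_0|)$, and the integral of $|Q|/|s-s_0|^2$ there is bounded. Hence $\|\phi\Theta\|=O(\|\eta\|)$, and $Q(s_0)\Sigma(s_0)$ is bounded by the Cauchy--Schwarz inequality.

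A rational function on $B$ without poles is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:structure}]
Let $n$ be the size of the block $c$. By Lemmas \ref{lem:identity}, \ref{lem:K} and \ref{lem:conserved}, the $\theta_j$ are non-zero constants along $V_c$, and $\Gamma_c\Sigma$ is a constant monic polynomial of degree $n-1$. An end exists, since the $\gamma_j$ are not constant. There $\theta_j=n_j/N$, so $\theta_j>0$.

Let $\gamma_1$ have the pole of highest order, and put $x_j=\lim\gamma_j/\gamma_1$. Substituting $s=\gamma_1x$ in $\Sigma$ and passing to the limit, we get
$$
\frac{x^{n-1}}{\prod_j(x-x_j)}=\sum_j\frac{\theta_j}{x-x_j}.
$$
The left-hand side is regular at $0$, so no $x_j$ is zero. Hence all $n_j$ are equal, and $\theta_j=1/n$. It follows that $\Gamma_c'=n\Gamma_c\Sigma$ is constant. So $\Gamma_c=T-t_c$ with a fixed monic $T$, $T(0)=0$. By \eqref{eq:pencil}, $T$ is the same for all blocks.

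By Lemma \ref{lem:identity}, $H=T'/(nK)$ is a monic polynomial. In the parameter $t_c$ we have $\dot\gamma_j=1/T'(\gamma_j)$. So \eqref{eq:theta}, with equal $\theta_j$, says that $FH^2$ is constant on a general fibre of $T$. Thus $FH^2=U(T)$ for a monic polynomial $U$. Since $\deg F-2\deg K=r+2=mn+2$, the degree of $U$ is $m+2$. At a point where $T$ has local degree $e$, the order of $FH^2$ is at most $2e-1$, so $U$ is squarefree. Finally, $U(t_c)\ne0$ and the $t_c$ are distinct, because $F\Gamma$ is squarefree.
\end{proof}

\section{A uniform bound for Pell's equation}\label{sec:uniform}

Section \ref{sec:tools} states the arithmetic results that we use. In Section \ref{sec:full} we treat the families $x^2\hat R$ of Lemma \ref{lem:descent}. In Section \ref{sec:bound} we reduce the general case to these. As in \cite{DGH}, uniformity comes from passing to fibre powers.

\subsection{Arithmetic tools}\label{sec:tools}
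We need the following case of \cite[Theorem 1.1]{GH}.
\begin{itemize}
\item[(GH)] If a section of an abelian scheme over a smooth irreducible variety $Y/\overline{\Q}$ is torsion at a Zariski dense set of points, then a non-zero multiple of it lies in an abelian subscheme of relative dimension at most $\dim Y$.
\end{itemize}
We also use the adelic line bundles of Yuan and Zhang on a quasi-projective variety of dimension $\rho$ over a number field \cite[Chapters 4--6]{YZ}.
\begin{itemize}
\item[(YZ1)] Differences of nef bundles have an intersection product with $\rho+1$ factors, which obeys the projection formula. It is non-negative if $\rho$ factors are nef and the last is nef or effective. If the last is the trivial bundle with metric $e^{-f}$, for a test function $f$ at an archimedean place, the product is a fixed positive multiple of the integral of $f$ against the curvatures of the others.
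\item[(YZ2)] If $\bar N,\bar H$ are nef and $\bar N^{\rho+1}>(\rho+1)\bar N^\rho\bar H$, then $\bar N-\bar H$ is big. In particular, $h_{\bar N}\ge h_{\bar H}$ on a dense Zariski open set.
\item[(YZ3)] A symmetric rigidified line bundle on an abelian scheme has a canonical, functorial adelic extension. This induces the N\'eron--Tate height, and is nef if the bundle is relatively ample.
\end{itemize}

\begin{lemma}\label{lem:vanish}
Let $\bar\Theta$ be a nef extension as in {\rm(YZ3)}, on an abelian scheme $\pi:J\to Y$ of relative dimension $m$. Let $p$ be a section and $\bar L=p^*\bar\Theta$. Then every intersection number containing $\bar L^{m+1}$ is zero.
\end{lemma}

\begin{proof}
A product of $\bar\Theta^j$ with bundles from $Y$ vanishes for $j\ne m$, because pulling back by the doubling map multiplies it both by $4^j$ and by $4^m$. The translates $\bar\Theta_i$ of $\bar\Theta$ by $ip$ are nef, and $\bar\Theta_i+\bar\Theta_{-i}=2\bar\Theta+2i^2\pi^*\bar L$. By positivity, $\bar\Theta^{m+1}$ annihilates all products of these translates and of nef bundles from $Y$. By translation, so do $\bar\Theta_{\pm1}^{m+1}$. For a product $\Pi$ of $\dim Y-m$ nef bundles on $Y$ we get
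$$
0=(\bar\Theta_1+\bar\Theta_{-1})^{2m+1}\pi^*\Pi\ \ge\ \bar\Theta^m\pi^*(\bar L^{m+1}\Pi)=\deg\Theta\cdot\bar L^{m+1}\Pi\ \ge\ 0.\qedhere
$$
\end{proof}

\subsection{Families with free roots}\label{sec:full}
Fix $m\ge1$. Let $\mathcal{U}$ be the variety of $(m+2)$-tuples $u$ of distinct non-zero numbers with $u_1=1$. For $t\in\C^m$ put $R_{u,t}=\prod(x-u_i)\prod(x-t_c)$. Call $(u,t)$ \emph{resonant} if $xR_{u,t}$ is squarefree and $x^2R_{u,t}$ is Pellian. The resonant pairs form a countable union of varieties over $\overline{\Q}$.

\begin{proposition}\label{prop:full}
Let $S\subset\mathcal{U}$ be a smooth irreducible locally closed variety over $\overline{\Q}$, of dimension $n$, which contains a point with real coordinates. Then the points $(u,t^0,\dots,t^n)$ with all $(u,t^i)$ resonant are not Zariski dense in $S\times\C^{m(n+1)}$.
\end{proposition}

\begin{proof}
Let $Y$ be a connected finite \'etale cover of the set where all $xR_{u,t^i}$ are squarefree, on which the points $0_\pm$ of the $n+1$ curves are defined. Its dimension is $\rho=n+M$, with $M=m(n+1)$. On the $i$-th curve put
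$$
p_i=\infty_+-\infty_-,\qquad o_i=0_+-0_-,\qquad I_i=\int_{0_-}^{0_+}\omega_i.
$$
A \emph{leaf} is a local level set of the Betti coordinates of $(p_0,\dots,p_n)$. Leaves are complex analytic, and the $I_i$ are holomorphic on them.

\emph{Step 1. There is a point of $Y$ where the Betti map is a submersion, $I_1,\dots,I_n$ are imaginary and are local coordinates on the leaf, and $\mathrm{Re}\,I_0\neq0$.}

Take a real $u\in S$ and real $t^i$. By Lemma \ref{lem:periods}, the Betti map is a submersion and the leaf is a graph over $S$. Choose $t^0$ with $0$ outside the bands, so that $\mathrm{Re}\,I_0\ne0$. We will choose the other $t^i$ with $0$ inside a band. If the sum in \eqref{eq:leaf} vanishes for all polynomials $q$ of degree at most $m$, then the $du_i/u_i$ are equal, and hence zero. So it suffices to show that these polynomials are spanned by the numerators of $\omega$, for real $t$ with $0$ inside a band.

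For this, renumber the $u_i$ in increasing order. By the symmetry $x\mapsto-x$, assume that $0<u_1$ or $u_2<0<u_{m+2}$. Take $t_1<\min(0,u_1)$, and $t_c$ close to $u_{c+1}$ for $c\ge2$. Then $0$ is inside a band. The gaps are $(u_1,u_2)$ and small gaps at $u_3,\dots,u_{m+1}$. When all small gaps close, $q$ tends to $(x-z)q_0$, with $q_0=\prod_{i=3}^{m+1}(x-u_i)$. Here $z$ is the mean of $x$ on $(u_1,u_2)$ for the weight
$$
|(x-t_1)(x-u_1)(x-u_2)(x-u_{m+2})|^{-1/2},
$$
which is strictly monotone in $t_1$. So the span contains $q_0$ and $xq_0$. When all small gaps but one close, the limit of $q$ vanishes at all roots of $q_0$ except the corresponding one. These $m+1$ polynomials are independent.

\emph{Step 2. A nef bundle.}

Let $\bar\Theta$ be the canonical extension of the symmetric bundle of twice the principal polarization. Put $\bar L_i=p_i^*\bar\Theta$ and $\bar K_i=o_i^*\bar\Theta$. For an integer $\kappa\ge1$, the theorem of the cube gives
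$$
(\kappa p_i\pm o_i)^*\bar\Theta=\kappa^2\bar L_i+\bar K_i\pm\kappa\bar D_i,
$$
where $\bar D_i$ is twice the pull-back of the Poincar\'e bundle by $(p_i,o_i)$. The divisors $p_i$ and $o_i$ are disjoint, so the Deligne pairing trivializes this bundle on $Y$. Its Green function $\lambda_i$ is then a fixed non-zero multiple of N\'eron's local symbol of $p_i$ and $o_i$; see \cite{MB}. At a complex point, this symbol is $\pm\mathrm{Re}\,I_i$. At an algebraic resonant point it vanishes at every place, because a multiple of $p_i$ is the divisor of a function with equal values at $0_\pm$.

Let $|\bar D_i|=\max(\bar D_i,-\bar D_i)$, which has Green function $|\lambda_i|$. Then
$$
\bar N_i=\kappa\bar L_i+|\bar D_i|+\kappa^{-1}\bar K_i
$$
is nef, as the maximum of two nef adelic divisors that agree on $Y$. This device appears in \cite{ND}, under the name of quadratic nef compensation, and the argument is short. For two nef divisors $\bar A_\pm$ on a projective model, the maximum is, after a blow-up, $\bar A_++\bar E_+=\bar A_-+\bar E_-$, where $\bar E_\pm$ are effective with disjoint supports. No curve lies in both supports, and a maximum of plurisubharmonic functions is plurisubharmonic. So the maximum is nef. The adelic case follows by passing to the limit.

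\emph{Step 3. Intersection numbers.}

Take a test function $f$ with $0\le f\le|\lambda_0|$, positive at the point of Step 1 and supported near it. By (YZ1), up to a fixed positive factor,
$$
\prod_{i=0}^n\bar L_i^m\prod_{i=0}^n\bar N_i\ \ge\ \int f\prod_{i=0}^nc_1(\bar L_i)^m\prod_{i=1}^nc_1(\bar N_i).
$$
The form $\prod c_1(\bar L_i)^m$ is the pull-back of a volume form by the Betti map. So we may integrate first over the leaves. On a leaf, $c_1(\bar N_i)\ge dd^c|\lambda_i|\ge0$. In the coordinates $I_1,\dots,I_n$, the product $\prod_{i\ge1}dd^c|\lambda_i|$ is a positive multiple of the Lebesgue measure on $\{\mathrm{Re}\,I_1=\dots=\mathrm{Re}\,I_n=0\}$. So the integral has a positive lower bound independent of $\kappa$.

Put $\bar N=\sum(\kappa\bar L_i+\bar N_i)$. Let $\bar H$ be the sum of the $\bar K_i$ and of a nef bundle of constant height $1$. We have shown that $\bar N^{\rho+1}\ge c_0\kappa^M$ with $c_0>0$. By Lemma \ref{lem:vanish}, $\bar N^\rho\bar H=O(\kappa^M)$. By (YZ2), there is $c>0$, independent of $\kappa$, such that $h_{\bar N}\ge c\,h_{\bar H}$ on a dense open set depending on $\kappa$. But at an algebraic point where all pairs are resonant,
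$$
h_{\bar N}=\kappa^{-1}\sum h_{\bar K_i}<\kappa^{-1}h_{\bar H}.
$$
For $\kappa>1/c$, the open set contains no such point.
\end{proof}

\subsection{The general case}\label{sec:bound}

\begin{theorem}\label{th:uniform}
For each $d$ there is a constant $C(d)$ with the following property. Let $F$ be monic of degree at most $d$. Let $\mathcal{P}$ be a set of monic polynomials $\Gamma$ of degree at most $\deg F-2$, such that $sF\Gamma$ has distinct real roots and $s^2F\Gamma$ is Pellian. If no element of $\mathcal{P}$ is folded relative to $F$, then $|\mathcal{P}|\le C(d)$.
\end{theorem}

\begin{proof}
Otherwise there are such $F_\nu$, $\mathcal{P}_\nu$ with $|\mathcal{P}_\nu|\to\infty$. We may fix $\deg F_\nu$ and $r=\deg\Gamma$, and regard $\mathcal{P}_\nu$ as a subset of $\R^r$ by ordering the roots. Let $\mathbf{K}$ be the ultrapower of $\C$ for a non-principal ultrafilter; ``almost all $\nu$'' refers to this ultrafilter. The ultraproduct $\mathcal{P}\subset\mathbf{K}^r$ is infinite. Let $V$ be an irreducible component of its Zariski closure, of dimension $m\ge1$.

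The variety $V$ and the polynomial $(F_\nu)$ are defined over a finitely generated field $\overline{\Q}(S)\subset\mathbf{K}$. This inclusion is a generic point $(\sigma_\nu)\in S(\mathbf{K})$. After shrinking, $S$ is smooth and $V$ spreads out to a smooth family $X\to S$ with irreducible fibres, on which $F\Gamma$ is squarefree. Put $V_\nu=X_{\sigma_\nu}$.

For each $n$, the set $(\mathcal{P}\cap V)^n$ is dense in $V^n$. So, by \L o\'s's theorem, each dense open $\overline{\Q}$-subvariety of the fibre power $X^{[n]}$ contains a point of $(\mathcal{P}_\nu\cap V_\nu)^n$ for almost all $\nu$. Hence the section $(p_1,\dots,p_n)$ of the product of the Jacobians is torsion at a dense set of points. These may be taken algebraic, as the torsion loci are defined over $\overline{\Q}$.

Let $\mathcal{B}_n$ be the least abelian subscheme containing a non-zero multiple of this section. By (GH), its relative dimension is at most $\dim S+nm$. The projection $\mathcal{B}_n\to\mathcal{B}_{n-1}$ is onto, so for some $n$ its kernel has relative dimension at most $m$. Over a dense open set, the identity component of the kernel is an abelian subscheme of the last Jacobian. Take a point of $(\mathcal{P}_\nu\cap V_\nu)^n$ in this open set and vary only its last component. The Betti coordinates of $p_1,\dots,p_{n-1}$ do not change, so those of $p_n$ are locally constant modulo the kernel.

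Thus Theorem \ref{th:structure} applies, and \eqref{eq:composite} holds on $V_\nu$ for almost all $\nu$, with some data $T_\nu,H_\nu,u_\nu$. These are real, because $V_\nu$ meets $\mathcal{P}_\nu$. No element of $\mathcal{P}_\nu$ is folded, so $H_\nu(0)\ne0$. Divide $u_\nu$ and $t$ by the first coordinate of $u_\nu$, which is non-zero. By Lemma \ref{lem:descent}, each point of $\mathcal{P}_\nu\cap V_\nu$ then gives a resonant pair $(u_\nu,t)$.

The map $\gamma\mapsto t$ has finite fibres, so it sends $\mathcal{P}\cap V$ to a dense subset of $\mathbf{K}^m$. Let $S'$ be the smooth locus of the closure over $\overline{\Q}$ of the point $(u_\nu)\in\mathcal{U}(\mathbf{K})$. It contains the real point $u_\nu$ for almost all $\nu$. By \L o\'s's theorem again, resonant tuples are dense in $S'\times\C^{mj}$ for every $j$. This contradicts Proposition \ref{prop:full}.
\end{proof}

\section{Periodic light-like trajectories}\label{sec:periodic}

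In Section \ref{sec:exceptional} we determine the signatures in which a caustic polynomial can be folded. Section \ref{sec:main} contains the main theorems.

\subsection{Exceptional ellipsoids}\label{sec:exceptional}

\begin{definition}
The ellipsoid $\mathcal{E}$ is \emph{exceptional} if there is a real identity
$$
E\,\Gamma_0H^2=\prod_{i=1}^{m+2}(T-u_i),\qquad T(0)=H(0)=0,\quad m\ge1,
$$
with $T,H,\Gamma_0$ monic and the $u_i$ distinct, such that for some real $t_1,\dots,t_m$ the polynomial $\Gamma=\Gamma_0\prod(T-t_c)$ has degree $d-2$ and $E\Gamma$ has distinct real roots satisfying (I).
\end{definition}

By Lemma \ref{lem:exist}, this says that some non-degenerate caustic polynomial is folded relative to $E$. The condition does not involve periodicity. It is semi-algebraic, since $m\deg T\le d-2$. As $H(0)=0$, one $u_i$ is zero and $T'(0)=0$. So $T$ and $u$ depend on at most $\deg T+m-1\le d-2$ parameters, and the exceptional ellipsoids have codimension at least two.

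\begin{proposition}\label{prop:signatures}
The space $\mathbf{E}^{k,l}$ contains exceptional ellipsoids if and only if $\min(k,l)\ge2$ and $\{k,l\}$ is none of $\{3,2\}$, $\{3,4\}$, $\{3,5\}$, $\{3,7\}$, $\{3,10\}$.
\end{proposition}

\begin{proof}
Let $\mathcal{E}$ be exceptional. Let $\mathcal{S}$ and $\hat{\mathcal{S}}$ be the unions of the bands of $E\Gamma$ and of the polynomial $\hat R$ of Lemma \ref{lem:descent}. The proof of that lemma shows that $\hat{\mathcal{G}}\circ T=(\deg T)\,\mathcal{G}$. So $\mathcal{S}$ is the full complex preimage of $\hat{\mathcal{S}}$ under $T$.

Since $T-t_1$ has simple real roots, $T$ has $\deg T$ intervals of monotonicity, and the image of each covers $\hat{\mathcal{S}}$. Thus $\mathcal{S}$ is a row of copies of $\hat{\mathcal{S}}$, alternately reversed. Two consecutive copies are either disjoint, or glued at a critical point of $T$ lying over an extreme point of $\hat{\mathcal{S}}$. They are glued at $s=0$.

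So the central band consists of two copies of an extreme band $J$ of $\hat{\mathcal{S}}$. By (I), both ends of $J$ are among the $u_i$, and no band of $\hat{\mathcal{S}}$ has both ends among the $t_c$. Hence each of the other $m$ bands has one end of each kind. Gluing cannot occur over the extreme point opposite to $J$. Indeed, that point would be a critical value, hence some $u_i$, and the glued band would join two roots of $\Gamma$.

If $n$ copies lie on one side of $0$, then at most $(n-1)/2$ of the junctions between them can therefore be glued. The numbers of bands meeting the positive and the negative half-line are $k$ and $l$. So both belong to
$$
\mathcal{N}_m=\{(m+1)n-j\ :\ n\ge1,\ 0\le2j\le n-1\}.
$$

Conversely, let $k,l\in\mathcal{N}_m$. Choose $\hat{\mathcal{S}}$ with its ends labelled as above, and a row of copies giving $k$ and $l$. Any alternating sequence is the sequence of critical values of a real polynomial whose critical points are all real and simple \cite{Da}. Take these values at the extreme point of $\hat{\mathcal{S}}$ for the glued junctions, and beyond it for the others. After affine changes of $s$ and $x$, the polynomial $T$ is monic, the central junction is at $0$, and $T(0)=0$. Let the roots of $H$ be the gluing points. In each non-central band over $J$, declare one end a root of $\Gamma_0$. Let the remaining simple roots of $\prod(T-u_i)$ be the $e_i$. Then (I) holds, and the ellipsoid with $a_i=1/|e_i|$ is exceptional in $\mathbf{E}^{k,l}$.

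It remains to note that
$$
\mathcal{N}_1=\{2\}\cup\{4,5,6,\dots\},\qquad\mathcal{N}_2=\{3,6,8,9\}\cup\{11,12,13,\dots\},
$$
and that $\mathcal{N}_m\subset\mathcal{N}_1$ for $m\ge3$.
\end{proof}

\subsection{The number of periodic families}\label{sec:main}

\begin{theorem}[Uniform finiteness and its exceptions]\label{th:main}
For each $d$ there is a constant $C(d)$ with the following property. Let $\mathcal{E}$ be an ellipsoid in $\mathbf{E}^{k,l}$, $k+l=d$, with distinct $e_i$. Consider the non-degenerate sets of caustics of its periodic light-like trajectories, for all periods together.
\begin{itemize}
\item If $\mathcal{E}$ is not exceptional, there are at most $C(d)$ such sets.
\item If $\mathcal{E}$ is exceptional, there are infinitely many, and the periods are unbounded.
\end{itemize}
The first alternative holds for every such ellipsoid in $\mathbf{E}^{k,l}$ if and only if $\min(k,l)=1$, or $\{k,l\}=\{3,n\}$ with $n\in\{2,4,5,7,10\}$.
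\end{theorem}

\begin{proof}
By Proposition \ref{prop:pell}, the trajectories with a non-degenerate caustic polynomial $\Gamma$ are periodic exactly when $s^2E\Gamma$ is Pellian. So the first statement is Theorem \ref{th:uniform} with $F=E$.

Let $\mathcal{E}$ be exceptional, and vary $t_1,\dots,t_m$ slightly in $\R^m$. Condition (I) persists, so by Lemma \ref{lem:exist} each resulting $\Gamma$ belongs to a trajectory. By Lemma \ref{lem:periods}, the band periods of $\hat\omega/2\pi i$ take rational values with arbitrarily large denominators. For these values $s^2E\Gamma$ is Pellian, by Lemma \ref{lem:descent}. The degrees of the solutions are unbounded, since $(\deg A)\,\omega$ has periods in $2\pi i\mathbf{Z}$.

The last statement is Proposition \ref{prop:signatures}.
\end{proof}

In the Minkowski space the degenerate caustics can be included.

\begin{theorem}[Periods in the Minkowski space]\label{th:minkowski}
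If $\min(k,l)=1$, the periodic light-like trajectories within an ellipsoid with distinct $e_i$ have at most $C'(d)$ different least periods, where $C'(d)$ depends only on $d$. In every other signature, some ellipsoid has periodic light-like trajectories of unbounded least period.
\end{theorem}

\begin{proof}
Let $\min(k,l)=1$. The least coordinate subspace containing a light-like trajectory is again a Minkowski space, and there are at most $2^d$ such subspaces. So we may assume that the trajectory lies in no coordinate hyperplane.

Write the polynomial of Proposition \ref{prop:pell} as $D=s^2E_1^2F\Gamma_1$. Here $F$ is a monic divisor of $E$, the roots of $E_1$ are among the $e_i$, and $\Gamma_1$ collects the simple roots of $\Gamma$ other than the $e_i$. The number of possible pairs $(E_1,F)$ is bounded in terms of $d$. Each root of $E/F$ is a root of $\Gamma$, so $\deg\Gamma_1\le\deg F-2$. For a periodic trajectory, $s^2F\Gamma_1$ is Pellian.

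All roots of $\Gamma_1$ have the same sign, so $\Gamma_1$ is not folded. Otherwise $T'(0)=0$, and $T-t_1$ would have roots of both signs by Rolle's theorem. By Theorem \ref{th:uniform}, each $F$ admits at most $C(d)$ polynomials $\Gamma_1$. Each $D$ gives at most two periods.

If $k,l\ge2$, take an ellipsoid with an exceptional coordinate section of signature $(2,2)$, and apply Theorem \ref{th:main} to that section.
\end{proof}

\begin{remark}
In each signature, the ellipsoids with at least one periodic light-like family are dense. Indeed, given $E$, Lemma \ref{lem:periods} provides a Pellian $E\Gamma$ satisfying (I). The integral $\int_{z_-}^{z_+}\omega$ lies in $2\pi i\Q$ for a dense set of $z$ in the central band. It is then enough to replace each $e_i$ by $e_i-z$, for a small such $z$.
\end{remark}

\begin{remark}
The proof gives no explicit value of $C(d)$. Ellipsoids with two equal $e_i$ are not treated here.
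\end{remark}

\begin{example}
Let us find the exceptional ellipsoids for $d=4$. The inequality $m\deg T\le2$ forces $m=1$, $T=s^2$ and $\Gamma_0=1$. Then $H=s$, and $E$ must be even. Conversely, for even $E$ the polynomial $\Gamma=s^2-t$ satisfies (I) when $t$ is large. So, in dimension four, the ellipsoids with distinct $e_i$ and infinitely many non-degenerate periodic light-like families are exactly
$$
\frac{x_1^2+x_4^2}{a}+\frac{x_2^2+x_3^2}{b}=1\quad\text{in }\mathbf{E}^{2,2},\qquad a\ne b,
$$
up to interchanging $x_3$ and $x_4$. Their light-like trajectories with non-degenerate caustics $\mathcal{Q}_\alpha$, $\mathcal{Q}_{-\alpha}$ are periodic precisely when $x(x-a^{-2})(x-b^{-2})(x-\alpha^{-2})$ is Pellian. This happens for a dense set of $\alpha$ with $0<\alpha<\max(a,b)$.
\end{example}

\end{document}
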